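\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Kalg}{K^{\mathrm{alg}}}
\newcommand{\cR}{\mathcal{R}}

\title[An elementary proof of Matsuzuki's theorem]{An elementary proof of Matsuzuki's theorem on $v$-adic Carlitz multiple polylogarithms via Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be a finite place of degree one of $\Fq(\theta)$. Matsuzuki proved that the transcendence degree of a suitable family of $\infty$-adic Carlitz multiple polylogarithm values, taken together with the Carlitz period, drops by exactly one when the period is discarded and the values are replaced by their $v$-adic counterparts. We give a short self-contained proof. Both families are values of solutions of one Mahler system, expanded at two fixed points of $x\mapsto x^q$. A symmetric comparison of fundamental matrices proves the equality for the functions, and a dimension count transfers it to the values. The only results we quote are the Nullstellensatz and the degree of the Hilbert polynomial. The argument also extends the theorem to finite places of every degree.
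\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The purpose of this paper is to prove the main theorem of Matsuzuki \cite{Matsuzuki} by elementary means. We first recall the numbers that the theorem concerns and the way it was originally proved.

\subsubsection{Carlitz multiple polylogarithms}
Let $K:=\Fq(\theta)$, let $v$ be a finite place of $K$, and put $|a|_\infty:=q^{\deg a}$. Denote the two completions of $K$ by $K_v$ and $K_\infty$, and embed an algebraic closure $\Kalg$ of $K$ in an algebraic closure of each. By a \emph{letter} we mean a pair $(s,a)$ of an integer $s\geq1$ and an element $a\in K$ such that
\begin{equation}\label{eq:letter}
 |a|_v<1\qquad\text{and}\qquad |a|_\infty<|\theta|_\infty^{sq/(q-1)}.
\end{equation}
The letters form the set denoted by $\tilde{\mathbb{D}}_\infty\cap\tilde{\mathbb{D}}_v$ in \cite{Matsuzuki}. A \emph{word} is a finite sequence $w=((s_1,a_1),\dots,(s_r,a_r))$ of letters, and its \emph{subwords} are the words $((s_i,a_i),\dots,(s_j,a_j))$ with $1\leq i\leq j\leq r$. The series
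\[
 \sum_{i_1>\cdots>i_r\geq0}\ \prod_{j=1}^r
 \frac{a_j^{q^{i_j}}}{\big((\theta-\theta^q)\cdots(\theta-\theta^{q^{i_j}})\big)^{s_j}}
\]
converges both in $K_\infty$ and in $K_v$. Its sums $\Li(w)_\infty$ and $\Li(w)_v$ are values of the $\infty$-adic and $v$-adic \emph{Carlitz multiple polylogarithms} of Chang \cite{Chang} and Chang--Mishiba \cite{CM19}. After a choice of $(-\theta)^{1/(q-1)}$, the \emph{Carlitz period} is
\[
 \tilde\pi:=\theta(-\theta)^{1/(q-1)}\prod_{h\geq1}\big(1-\theta^{1-q^h}\big)^{-1}.
\]

\subsubsection{The known proof}
Matsuzuki's theorem (Theorem~\ref{thm:main} below) is an equality of transcendence degrees, and its two inequalities are obtained in \cite{Matsuzuki} by different methods. For the lower bound on the $v$-adic side, deformation series are extracted from the de Rham--crystalline comparison for Anderson motives. Values are related to series by Papanikolas' theorem \cite{ABP,Papanikolas} at $\infty$ and by Chen's criterion \cite{Chen} at $v$. The two kinds of series are then embedded in a common simple difference domain. The upper bound uses the homomorphism from $\infty$-adic to $v$-adic values constructed by Chang, Chen, and Mishiba \cite{CCM,CM19,CM21} through logarithms of $t$-modules, and the fact that it kills $\tilde\pi^{q-1}$. We know of no other proof. The one given here uses none of these results.

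\subsection{The approach via Mahler equations}

\subsubsection{One system at two fixed points}
In the series above, replace each $\theta-\theta^{q^h}$ by $\theta-x^{q^h}$ and each $a_j=a_j(\theta)$ by $a_j(x)$. The resulting series satisfy a linear system with respect to $x\mapsto x^q$. If $v=(\theta-\alpha)$, then $\alpha$ and $\infty$ are fixed points of this map, and the two conditions in \eqref{eq:letter} make the series converge near $x=\alpha$ and near $x=\infty$, respectively. Setting $x=\theta$ in the two expansions gives the $v$-adic and the $\infty$-adic values.

To complete these solutions to a fundamental matrix, one needs a nonzero solution of $\omega(x^q)=(\theta-x^q)\omega(x)$. At $\infty$ there is a series solution, whose value is $-\tilde\pi$. At $\alpha$ there is none, so we adjoin one as an indeterminate. This creates no new constants, and therefore the two fundamental matrices have the same transcendence degree. The indeterminate accounts for the term $-1$ in the theorem. Finally, we pass from functions to values by one dimension count over the constant field, which is the same at both places.

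\subsubsection{Ideas coming from earlier work}
The deformation of $\tilde\pi$ and of Carlitz logarithms and zeta values into Mahler functions is due to Denis \cite{Denis}; see also \cite{Estienne,Pellarin}. At finite places, Mahler's method was applied by Adam to arithmetic gamma values, and by Adam and Estienne to the weight grading of $v$-adic multiple polylogarithms. We know these two works through the accounts in \cite[\S1]{CWY} and \cite[\S1.3]{Tsui}. Tsui \cite{Tsui} obtained the grading independently, for places of all degrees, from Chen's criterion.

Theorem~\ref{thm:values} is a version of Nishioka's theorem \cite{Nishioka}, whose function field analogue was deduced by Fernandes \cite{Fernandes} from Philippon's criterion for algebraic independence. In characteristic zero, Adamczewski and Faverjon \cite{AF} gave a proof without elimination theory. We claim no novelty for the statement. Our proof evaluates auxiliary functions along an orbit, as is usual in Mahler's method, and ends with a short count for which we know no reference. The step from linear to algebraic independence by Hilbert functions is the one used in \cite[\S5.2]{Papanikolas} and \cite[\S4]{Matsuzuki}.

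Lemma~\ref{lem:compare} is a weak form of the uniqueness of Picard--Vessiot rings (compare \cite[Chapter~1]{PS}), and our triangular matrices are Mahler versions of those in \cite{Chang,Matsuzuki}. The idea of comparing an $\infty$-adic with a $v$-adic fundamental matrix is Matsuzuki's \cite[\S5]{Matsuzuki}. He completes the $v$-adic matrix with an $\infty$-adic function and obtains one inequality. Using an indeterminate instead makes the comparison symmetric and gives both.

\subsection{The main result}

\begin{Theorem}[{\cite[Theorem 1.1]{Matsuzuki}}]\label{thm:main}
Let $v$ be a finite place of $K$ of degree one. Let $I$ be a finite set of nonempty words that contains all subwords of its members. Then
\[
 \trdeg_{\Kalg}\Kalg\big(\Li(w)_v\mid w\in I\big)
 =\trdeg_{\Kalg}\Kalg\big(\tilde\pi,\ \Li(w)_\infty\mid w\in I\big)-1.
\]
\end{Theorem}

Removing the hypothesis on $\deg v$ is one of the problems raised in \cite[\S6.2]{Matsuzuki}. Our proof needs only small changes for this, and we record them in Theorem~\ref{thm:general}.

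\subsection{Organization of the paper}
Section~\ref{sec:values} relates Mahler functions to their values, and Section~\ref{sec:compare} compares fundamental matrices. Neither involves polylogarithms. In Section~\ref{sec:deform} we construct the two solutions of the polylogarithm system and prove the functional form of Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} completes the proof and treats places of higher degree.

\section{A dimension count for values of Mahler functions}\label{sec:values}

This section contains all the transcendence theory that we need. We treat linear independence first and then deduce algebraic independence.

\subsection{Convergent series}
Let $k$ be a field, put $F:=k(T)$, and let $|\cdot|$ be a $T$-adic absolute value on $k((T))$. For a second variable $u$, consider the ring
\[
 \cR:=\Big\{g=\sum_i c_iu^i\in F((u))\ \Big|\ |c_iT^i|\to0\text{ as }i\to\infty\Big\}
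\]
with the submultiplicative norm $\|g\|:=\max_i|c_iT^i|$. We write $\ord g$ for the order of $g$ in $u$. For each $n\geq1$, the substitution $u=T^n$ is an $F$-algebra homomorphism $\cR\to k((T))$, denoted by $g\mapsto g(T^n)$. We shall use two simple facts.
\begin{enumerate}
\item[(R1)] Every nonzero $g\in k((u))$ lies in $\cR$, and $\|g\|=|T|^{\ord g}$.
\item[(R2)] If $g_j\in\cR$ satisfy $\ord g_j\to\infty$ and $\|g_j\|\to0$, then the $u$-adic sum $\sum_jg_j$ lies in $\cR$, and its value at $T$ is $\sum_jg_j(T)$.
\end{enumerate}
The first is clear. For the second, write $g_j=\sum_ic_{ji}u^i$. The double family $(c_{ji}T^i)$ tends to zero, so it can be summed in either order.

\subsection{Linear and algebraic independence}

\begin{Proposition}\label{prop:linear}
Let $Q\geq2$ be an integer. Suppose that $f=(f_1,\dots,f_m)^\top\in\cR^m$ satisfies $f(u^Q)=Bf(u)$ for a matrix $B$ with entries in the ring $k(u)[T,T^{-1}]$. Then
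\[
 \dim_{F(u)}\sum_iF(u)f_i=\dim_F\sum_iFf_i(T).
\]
\end{Proposition}

\begin{proof}
Call the left side $\ell$ and the right side $\rho$. A nontrivial $F(u)$-linear relation among some of the $f_i$ can be scaled to have coefficients in $F[u]$ without a common factor. It then remains nontrivial at $u=T$. Hence $\rho\leq\ell$.

For the converse, choose an $F$-basis of $V:=\sum_iFf_i(T)$ in which every $f_i(T)$ has coordinates in $k[T]$. Let $V_N\subset V$ consist of the elements whose coordinates are polynomials of degree less than $N$, so that $\dim_kV_N=\rho N$. We shall produce many $k$-linearly independent elements of such a space. Below, $n=Q^j$ runs over the powers of $Q$, and $O(1)$ denotes an integer independent of $n$.

Choose $b=T^eb_0(u)$, with $e\geq0$ and $0\neq b_0\in k[u]$, such that $bB$ has entries in $k[T,u]$. Let the integer $c\geq0$ bound their total degrees. The element $\beta_n:=b(T)b(T^Q)\cdots b(T^{Q^{j-1}})$ is nonzero, and iterating the functional equation gives
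\[
 \beta_nf(T^n)=(bB)(T^{Q^{j-1}})\cdots(bB)(T^Q)\,(bB)(T)\,f(T).
\]
The entries of this product of matrices are polynomials in $T$ of degree at most $c(1+Q+\dots+Q^{j-1})\leq cn$. Thus
\begin{equation}\label{eq:height}
 \beta_nf_i(T^n)\in V_{cn+O(1)}\qquad(1\leq i\leq m).
\end{equation}

Now fix $D\geq1$. The $F$-span of the series $f_i,uf_i,\dots,u^{D-1}f_i$ $(1\leq i\leq m)$ has dimension at least $\ell D$. By Gaussian elimination it contains series
\[
 g_\mu=u^{\nu_\mu}+(\text{terms of higher order})\qquad(1\leq\mu\leq\ell D)
\]
with pairwise distinct orders $\nu_\mu$. Write the $g_\mu$ in terms of the spanning series, and let $0\neq\delta\in k[T]$ be a common denominator of the coefficients. At $u=T^n$, each higher-order term of $g_\mu$ has absolute value at most $\|g_\mu\|\,|T|^{(n-1)(\nu_\mu+1)}$. Hence $|g_\mu(T^n)|=|T|^{n\nu_\mu}$ for all large $n$. For such $n$, the $\ell Dn$ nonzero elements
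\[
 \delta\beta_nT^hg_\mu(T^n)\qquad(0\leq h<n,\ 1\leq\mu\leq\ell D)
\]
have pairwise distinct absolute values, because the integers $h+n\nu_\mu$ are distinct. They are therefore linearly independent over $k$. By \eqref{eq:height} and the inequality $h+(D-1)n<Dn$, they all lie in $V_{(D+c)n+O(1)}$. Consequently,
\[
 \ell Dn\leq\rho\,\big((D+c)n+O(1)\big).
\]
Letting $n\to\infty$ gives $\ell D\leq\rho(D+c)$. Since $c$ does not depend on $D$, letting $D\to\infty$ gives $\ell\leq\rho$.
\end{proof}

\begin{Theorem}\label{thm:values}
Under the hypotheses of Proposition~\ref{prop:linear},
\[
 \trdeg_{F(u)}F(u)(f_1,\dots,f_m)=\trdeg_FF\big(f_1(T),\dots,f_m(T)\big).
\]
\end{Theorem}

\begin{proof}
If $y_1,\dots,y_m$ generate an extension of transcendence degree $\tau$ of a field $L$, then the dimension of the $L$-span of their monomials of degree at most $N$ is, for large $N$, a polynomial in $N$ of degree $\tau$ \cite[Theorems 5.9 and 11.13]{Kemper}. The monomials of degree at most $N$ in $f_1,\dots,f_m$ form a vector that again satisfies the hypotheses of Proposition~\ref{prop:linear}. Hence the polynomials attached to the $f_i$ over $F(u)$ and to the $f_i(T)$ over $F$ coincide.
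\end{proof}

\section{A comparison of fundamental matrices}\label{sec:compare}

We next prove the lemma that links the two places. For a matrix $\Psi$, we write $E(\Psi)$ for the field generated over $E$ by its entries.

\begin{Lemma}\label{lem:compare}
Let $E$ be a field with an endomorphism $\sigma$, and let $E_1$ and $E_2$ be extension fields of $E$, each with an extension of $\sigma$. Suppose that $\Phi\in\Mat_m(E)$ and that $\Psi_i\in\GL_m(E_i)$ satisfies $\sigma\Psi_i=\Phi\Psi_i$ for $i=1,2$. If every element of the fixed field $C:=E_1^\sigma$ is algebraic over $E$, then
\[
 \trdeg_EE(\Psi_1)\leq\trdeg_EE(\Psi_2).
\]
\end{Lemma}

\begin{proof}
Let $X$ be an $m\times m$ matrix of indeterminates, and write $P^\sigma$ for the result of applying $\sigma$ to the coefficients of a polynomial $P$. Put
\[
 \mathfrak p:=\{P\in E[X]\mid P(\Psi_2)=0\},\qquad
 W:=\sum_{P\in\mathfrak p}E_1\cdot P(\Psi_1X)\subset E_1[X].
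\]
For $P\in\mathfrak p$, the polynomial $P_1(X):=P^\sigma(\Phi X)$ lies in $\mathfrak p$, since $P_1(\Psi_2)=\sigma(P(\Psi_2))$. Moreover, $(P(\Psi_1X))^\sigma=P_1(\Psi_1X)$. Thus $W$ is stable under $G\mapsto G^\sigma$.

It follows that $W$ is spanned over $E_1$ by $W_0:=W\cap C[X]$. Indeed, let $0\neq G\in W$. Among the nonzero elements of $W$ that involve only monomials occurring in $G$, choose $H$ with the fewest terms, and scale it so that one coefficient is $1$. Then $H^\sigma-H\in W$ has fewer terms than $H$, so it vanishes and $H\in W_0$. Subtracting a suitable multiple of $H$ from $G$ reduces the number of terms, and we conclude by induction.

Embed $E_1$ and $E_2$ over $E$ in a common field. There the invertible matrix $\Psi_1^{-1}\Psi_2$ is a zero of $W_0$. Hence $W_0$ and $1-y\det X$ generate a proper ideal of $C[X,y]$. By the Nullstellensatz, $W_0$ has an invertible zero $\Gamma$ whose entries lie in an algebraic closure of $E_1$ and are algebraic over $C$, hence over $E$. As $W_0$ spans $W$, we have $P(\Psi_1\Gamma)=0$ for every $P\in\mathfrak p$. Therefore
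\[
 \trdeg_EE(\Psi_1)=\trdeg_EE(\Psi_1\Gamma)\leq\trdeg_EE(\Psi_2).\qedhere
\]
\end{proof}

\section{Deformation series on the $\infty$-adic and $v$-adic sides}\label{sec:deform}

In this section we construct the two matrices to which Lemma~\ref{lem:compare} will be applied. Throughout, $v=(\theta-\alpha)$ with $\alpha\in\Fq$, and $\bullet$ stands for either $v$ or $\infty$.

\subsection{The series and their values}
Let $E:=K(x)$, and let $\sigma$ be its $K$-linear endomorphism $x\mapsto x^q$. For $a\in K$, let $a(x)\in\Fq(x)$ be obtained by replacing $\theta$ with $x$, so that $\sigma(a(x))=a(x)^q$. Put
\[
 \lambda:=\theta-x^q,\qquad L_i:=\prod_{h=1}^i(\theta-x^{q^h})\quad(i\geq0).
\]
For a word $w=((s_1,a_1),\dots,(s_r,a_r))$, consider the series
\begin{equation}\label{eq:series}
 \sum_{i_1>\cdots>i_r\geq0}\ \prod_{j=1}^r\frac{a_j(x)^{q^{i_j}}}{L_{i_j}^{s_j}},
\end{equation}
which is understood to be $1$ for the empty word.

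We expand it in two copies of the setting of Section~\ref{sec:values}, both with $k=\Fq$:
\begin{align*}
 \bullet=v:&\qquad \theta=\alpha+T,\qquad x=\alpha+u;\\
 \bullet=\infty:&\qquad \theta=-T^{1-q},\qquad x=-u^{1-q}.
\end{align*}
In the first case $k((T))=K_v$. In the second we take $T^{-1}=(-\theta)^{1/(q-1)}$, and $k((T))=K_\infty(T)$. Denote the corresponding $F$ and $\cR$ by $F_\bullet$ and $\cR_\bullet$. In both cases the extensions $F_\bullet/K$ and $F_\bullet(u)/E$ are finite, and setting $u=T$ sends $x$ to $\theta$. The substitution $u\mapsto u^q$ sends $x$ to $x^q$, and we use it to extend $\sigma$ to $F_\bullet((u))$.

\begin{Lemma}\label{lem:converge}
The series \eqref{eq:series} converges $u$-adically to an element $f_{w,\bullet}\in\cR_\bullet$, and $f_{w,\bullet}(T)=\Li(w)_\bullet$.
\end{Lemma}

\begin{proof}
For a letter $(s,a)$ with $a\neq0$, put $g_i:=a(x)^{q^i}/L_i^s$. By (R2), it is enough to show that $g_i\in\cR_\bullet$, that $\ord g_i\to\infty$, and that $\|g_i\|\to0$. We expand the factors of $L_i^{-1}$ in geometric series and apply (R1) to $a(x)$.

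At $v$, for $h\geq1$, the element $(\theta-x^{q^h})^{-1}=(T-u^{q^h})^{-1}$ lies in $\cR_v$ and has order $0$ and norm $|T|^{-1}$. Since $|a|_v<1$, we have $a(x)\in uk[[u]]$. Hence $\ord g_i\geq q^i$ and $\|g_i\|\leq|T|^{q^i-si}$.

At $\infty$, for $h\geq1$, the element $(\theta-x^{q^h})^{-1}=-x^{-q^h}(1-\theta x^{-q^h})^{-1}$ lies in $\cR_\infty$ and has order $(q-1)q^h$ and norm $|T|^{(q-1)q^h}$. Also $\ord a(x)=-(q-1)\deg a$. Hence
\[
 \ord g_i=q^i\big(sq-(q-1)\deg a\big)-sq,\qquad\|g_i\|\leq|T|^{\ord g_i},
\]
and $sq-(q-1)\deg a>0$ by \eqref{eq:letter}.
\end{proof}

Let $w'$ be the word obtained from a nonempty word $w$ by deleting its last letter. Since $L_{i+1}=\lambda\,\sigma L_i$, the terms of \eqref{eq:series} with $i_r\geq1$ sum to $\lambda^{-(s_1+\dots+s_r)}\sigma f_{w,\bullet}$, and those with $i_r=0$ sum to $a_r(x)\lambda^{-(s_1+\dots+s_{r-1})}\sigma f_{w',\bullet}$. Thus
\begin{equation}\label{eq:mahler}
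 \sigma f_{w,\bullet}+a_r(x)\lambda^{s_r}\,\sigma f_{w',\bullet}=\lambda^{s_1+\dots+s_r}f_{w,\bullet}.
\end{equation}

\subsection{The equation $\sigma\omega=\lambda\omega$}
At $\infty$, put
\[
 E_\infty:=F_\infty((u)),\qquad
 \omega_\infty:=u^{-q}\prod_{h\geq1}\big(1-\theta x^{-q^h}\big)^{-1}.
\]
Applying (R2) to the differences of consecutive partial products, we find that $\omega_\infty\in\cR_\infty$ and $\omega_\infty(T)=-\tilde\pi$. Since $u^{-q(q-1)}=-x^q$, we have
\[
 \sigma\omega_\infty=-x^q(1-\theta x^{-q})\,\omega_\infty=\lambda\omega_\infty.
\]
At $v$, let $\omega_v$ be a new indeterminate, and put
\[
 E_v:=F_v((u))((\omega_v)),\qquad
 \sigma\Big(\sum_ng_n\omega_v^n\Big):=\sum_n\lambda^n\sigma(g_n)\,\omega_v^n.
\]
Then $\sigma\omega_\bullet=\lambda\omega_\bullet$ in both cases.

\begin{Lemma}\label{lem:constants}
Every element of $E_\bullet$ fixed by $\sigma$ lies in $F_\bullet$.
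\end{Lemma}

\begin{proof}
Let $g\in F_\bullet((u))$ be fixed, and subtract its constant term. The result is again fixed. If it were nonzero, its order $\nu\neq0$ would satisfy $q\nu=\nu$. Hence $g\in F_\bullet$, which settles the case $\bullet=\infty$.

If $\sum_ng_n\omega_v^n\in E_v$ is fixed, then $(T-u^q)^n\sigma g_n=g_n$ for all $n$. When $g_n\neq0$, comparing orders gives $\ord g_n=0$, and comparing constant terms gives $T^n=1$, so that $n=0$. The element thus lies in $F_v((u))$, and the first paragraph applies.
\end{proof}

\subsection{The two fundamental matrices}
Let $w=((s_1,a_1),\dots,(s_r,a_r))$ and put $n_j:=s_1+\dots+s_j$, with $n_0=0$. For $0\leq i\leq j\leq r$, let $w_{ij}$ be the word formed by the letters in positions $i+1,\dots,j$; it is empty if $i=j$. Define a lower triangular matrix $\Psi_{w,\bullet}=(\psi_{ji})_{0\leq j,i\leq r}\in\GL_{r+1}(E_\bullet)$ by
\[
 \psi_{ji}:=\omega_\bullet^{n_i}f_{w_{ij},\bullet}\quad(i\leq j),\qquad\psi_{ji}:=0\quad(i>j).
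\]
For all $i$ and $j$ we have
\[
 \sigma\psi_{ji}+a_j(x)\lambda^{s_j}\,\sigma\psi_{j-1,i}=\lambda^{n_j}\psi_{ji},
\]
where the second term is omitted if $j=0$. For $i<j$ this is \eqref{eq:mahler} for $w_{ij}$, multiplied by $\sigma(\omega_\bullet^{n_i})=\lambda^{n_i}\omega_\bullet^{n_i}$, and for $i\geq j$ it is immediate. In matrix form it reads $U\,\sigma\Psi_{w,\bullet}=\operatorname{diag}(\lambda^{n_0},\dots,\lambda^{n_r})\Psi_{w,\bullet}$, with $U$ lower triangular and unipotent over $\Fq(x)[\theta]$. Hence
\begin{equation}\label{eq:system}
 \sigma\Psi_{w,\bullet}=\Phi_w\Psi_{w,\bullet},\qquad\Phi_w\in\Mat_{r+1}\big(\Fq(x)[\theta]\big),
\end{equation}
with the same matrix $\Phi_w$ at both places.

\begin{Proposition}\label{prop:functions}
For $I$ as in Theorem~\ref{thm:main},
\[
 \trdeg_EE(f_{w,v}\mid w\in I)=\trdeg_EE(\omega_\infty,\ f_{w,\infty}\mid w\in I)-1.
\]
\end{Proposition}

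\begin{proof}
The invertible block diagonal matrices $\Psi_\bullet:=(\omega_\bullet)\oplus\bigoplus_{w\in I}\Psi_{w,\bullet}$ both satisfy $\sigma\Psi_\bullet=\Phi\Psi_\bullet$, where $\Phi:=(\lambda)\oplus\bigoplus_{w\in I}\Phi_w$. By Lemma~\ref{lem:constants}, we may apply Lemma~\ref{lem:compare} in both directions. This gives $\trdeg_EE(\Psi_v)=\trdeg_EE(\Psi_\infty)$. Since $I$ is closed under taking subwords, $E(\Psi_\bullet)=E(\omega_\bullet,\ f_{w,\bullet}\mid w\in I)$. Finally, $\omega_v$ is transcendental over $F_v((u))$, which contains $E$ and all the $f_{w,v}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We now specialize Proposition~\ref{prop:functions} at $x=\theta$, and then explain why the degree of $v$ does not matter.

\subsection{The proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stack the first columns of the matrices $\Psi_{w,\bullet}$ $(w\in I)$ into one vector, and append $\omega_\infty$ if $\bullet=\infty$. Apart from repetitions and entries equal to $1$, this vector consists of the $f_{w,\bullet}$ with $w\in I$, together with $\omega_\infty$ if $\bullet=\infty$. Its entries lie in $\cR_\bullet$. By \eqref{eq:system} and $\sigma\omega_\infty=\lambda\omega_\infty$, it satisfies a system $f(u^q)=Bf(u)$ in which $B$ has entries in $\Fq(x)[\theta]\subset k(u)[T,T^{-1}]$.

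Algebraic extensions of the base field do not change transcendence degrees. Hence Theorem~\ref{thm:values}, Lemma~\ref{lem:converge}, and the equality $\omega_\infty(T)=-\tilde\pi$ give
\begin{align*}
 \trdeg_EE(f_{w,v}\mid w\in I)&=\trdeg_{\Kalg}\Kalg\big(\Li(w)_v\mid w\in I\big),\\
 \trdeg_EE(\omega_\infty,\ f_{w,\infty}\mid w\in I)&=\trdeg_{\Kalg}\Kalg\big(\tilde\pi,\ \Li(w)_\infty\mid w\in I\big).
\end{align*}
The theorem follows from Proposition~\ref{prop:functions}.
\end{proof}

\subsection{Places of higher degree}

\begin{Theorem}\label{thm:general}
Theorem~\ref{thm:main} holds for every finite place $v$ of $K$.
\end{Theorem}

\begin{proof}
Nothing changes at $\infty$. At $v$, put $d:=\deg v$, take $k:=\mathbb F_{q^d}\subset K_v$, and let $\alpha\in k$ satisfy $|\theta-\alpha|_v<1$. Put $\theta=\alpha+T$ and $x=\alpha+u$ as before, so that $K_v=k((T))$ and $F_v=k(\theta)$. Let $\sigma$ act on $F_v$ by fixing $\theta$ and raising the elements of $k$ to the $q$-th power, and on $F_v((u))$ by $\sum c_iu^i\mapsto\sum\sigma(c_i)u^{qi}$. Then $\sigma x=\alpha^q+u^q=x^q$, so this again extends the endomorphism $\sigma$ of $E$. Three steps of the proof need to be checked.

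In Lemma~\ref{lem:converge}, we now have $\theta-x^{q^h}=(\theta-\alpha^{q^h})-u^{q^h}$ with $|\theta-\alpha^{q^h}|\geq|T|$. For $h\geq1$ its inverse lies in $\cR_v$ and has order $0$ and norm at most $|T|^{-1}$. Since still $a(x)\in uk[[u]]$, the estimates are unchanged.

In Lemma~\ref{lem:constants}, a nonzero $g_n$ with $\lambda^n\sigma g_n=g_n$ still has order $0$. Its constant term $c\in k(\theta)^\times$ satisfies $(\theta-\alpha^q)^n\sigma(c)=c$. As $\sigma$ preserves degrees in $\theta$, we again get $n=0$.

In the last step, $\sigma^d$ is the $F_v$-linear substitution $u\mapsto u^{q^d}$, and $\sigma f=Bf$ implies $f(u^{q^d})=\sigma^{d-1}(B)\cdots\sigma(B)B\,f(u)$. This matrix has entries in $\Fq(x)[\theta]$, so Theorem~\ref{thm:values} applies with $Q=q^d$.
\end{proof}

The other restriction discussed in \cite[\S6.2]{Matsuzuki} is the condition $|a|_v<1$ on the arguments. Our proof uses it only for the convergence in Lemma~\ref{lem:converge}. We do not treat the analytically continued values of \cite{CM19}.

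\end{document}
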